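# Longest Common Circular Factor in Linear Time over Small Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The longest common circular factor (LCCF) of two strings is a longest factor of one that has a rotation occurring in the other. Alzamel et al. (2019) computed it in $O(n\log^4 n)$ time and asked whether linear time is possible. We give a Las Vegas algorithm with expected time $O(n)$ for alphabets of size up to $2^{\log^{1/13}n}$, which includes all constant and polylogarithmic alphabets. For arbitrary integer alphabets we give a deterministic algorithm with running time $n\log^{1/4}n\,(\log\log n)^{O(1)}$.

## 1. Introduction

Given strings $S,T$ of total length $n$, the LCCF problem asks for strings $U,V$ of maximum total length such that $UV$ occurs in $S$ and $VU$ occurs in $T$. Alzamel et al. [1] introduced the problem. Their preprint solves it in $O(n\log^5 n)$ time, and their conference version in $O(n\log^4 n)$ time. To our knowledge, the latter is the best previous bound, even for binary strings. The ordinary longest common factor can be found in linear time [16, 10], and [1] asks whether the same is true for LCCF.

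We work on a word RAM with $\Theta(\log n)$-bit words. The alphabet is $[0,\sigma)$, where $2\le\sigma\le n^{O(1)}$.

**Theorem 1.** *LCCF can be solved by a Las Vegas algorithm in expected time*
$$O\!\left(n+\frac{n\log\sigma}{\log^{1/13}n}\right).$$
*In particular, the expected time is $O(n)$ for $\sigma\le 2^{\log^{1/13}n}$.*

**Theorem 2.** *LCCF can be solved deterministically in time*
$$n\cdot\min\{\log\sigma,\ \log^{1/4}n\}\cdot(\log\log n)^{O(1)}.$$

Theorem 1 answers the question of [1] for the stated alphabets. We do not obtain deterministic linear time, or linear time for polynomial-size alphabets.

**Method.** If the shorter of $U,V$ has length about $v$, we reduce the problem to about $n/v$ *items*, each generating about $v^2$ candidate circular words. For binary strings the hard case is $v\approx\log n$, where there are too many candidates to list. We use three ideas.

1. The candidates of an item form a two-dimensional grid. Along each diagonal the items form a forest, which has few branchings. So, outside a small residual part, an item is determined by one of its strings (Section 7).
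2. Instances with this property break into small groups, which can be solved with word-level parallelism (Sections 5 and 6).
3. The residual candidates can be generated and compared, in hashed form, at a cost of $(\log\log n)^{O(1)}$ bit operations each (Section 8).

The use of synchronizers, Lyndon roots and four simultaneous prefix conditions comes from [1]. Sparse anchors and packed computation were combined for ordinary common factors in [5]. We also borrow the processing of $\sqrt{\log n}$ levels at a time from [4], packed lists of hash values from [3], and locally consistent thinning from [6, 15].

## 2. Preliminaries

Put $w=\lceil\log_2 n\rceil$ and $\rho=\lceil\log_2(\sigma+1)\rceil$, and assume that $n$ is large. **The notation $\tilde O$ hides only factors $(\log\log n)^{O(1)}$.** Bounds for subroutines omit an additive term $n^{1/2}w^{O(1)}$, which is incurred only $w^{O(1)}$ times. With this convention, radix sorting $m$ keys of $O(w)$ bits takes $O(m)$ time.

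We write $X^R$ for the reverse of $X$. We write $\mathrm{pre}_i(X)$ and $\mathrm{suf}_i(X)$ for its prefix and suffix of length $\min(i,|X|)$. A *fragment* is a substring of $S\#T$ or of its reverse, given by its endpoints.

A *run* is a maximal fragment $[b,e)$ whose shortest period $p$ satisfies $2p\le e-b$. Its *root* is the least rotation of its first $p$ letters. Consecutive occurrences of the root in the run are exactly $p$ apart. Distinct runs with periods $p,p'$ overlap in fewer than $p+p'$ positions, and in fewer than $p$ if $p=p'$.

We use four known results, all deterministic.

* **(T1)** After $O(n)$ preprocessing, the length $\mathrm{lcp}$ of the longest common prefix of two fragments takes $O(1)$ time. So does computing an $O(w)$-bit *name* of a fragment, where names compare as the strings do. The name is the rank of the first suffix-tree leaf below the fragment, followed by its length [10, 2].
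* **(T2)** All runs and their roots can be found in $O(n)$ time, and the sum of $(e-b)/p$ over all runs is $O(n)$ [14, 7].
* **(T3)** After $O(n)$ preprocessing, for any $\tau\le n/2$, a sorted *$\tau$-synchronizing set* of $O(n/\tau)$ positions can be built in $O(n/\tau)$ time. Membership of $i$ depends only on the fragment $[i,i+2\tau)$. The set meets $[i,i+\tau)$ whenever the fragment $[i,i+3\tau-1)$ exists and has no period at most $\tau/3$ [11, 13, 9].
* **(T4)** A batch of path-maximum queries on a weighted tree can be answered in time linear in the size of the tree and the batch [12].

**Packed computation.** Let $\log w\le\beta\le\tilde O(w)$. A *scan* is an execution of a deterministic machine with $O(\beta)$ bits of state. The machine sequentially reads and writes $O(1)$ packed sequences of $O(\beta)$-bit records. Each step reads or writes one record and is computable in $\tilde O(\beta)$ time.

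If $\beta\le\varepsilon w$ for a small constant $\varepsilon$, we tabulate the effect of $\Theta(w/\beta)$ consecutive steps, as in [5]. A scan with $m$ steps then takes
$$O(1+m\beta/w)\ \text{ time.}\tag{1}$$

Suppose that $m$ records are divided by flag bits into consecutive *cells*. Then an $O(m)$-step scan, or sorting every cell, takes
$$\tilde O(m\beta^2/w)\ \text{ time.}\tag{2}$$
For $\beta>\varepsilon w$, use direct simulation and ordinary radix sort. Otherwise, take $2^\beta$ cells at a time and attach $\beta$-bit cell numbers to their records. Sort each batch by $O(\beta)$ stable partitions on single bits, using (1).

## 3. The splice problem

Let $\mathrm{Spl}(P,Q)$ be the set of strings $P'Q'$ with $P'$ a prefix of $P$ and $Q'$ a suffix of $Q$.

An *item* $(\kappa,W,P,Q)$ consists of an $O(w)$-bit *label* $\kappa$ and three fragments. It has type A or B.

* The *keys* of an A-item are the triples $(\kappa,W,Z)$ with $Z\in\mathrm{Spl}(P,Q)$.
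* The keys of a B-item are the triples $(\kappa,Z,W)$ with $Z\in\mathrm{Spl}(P,Q)$.

The *value* of a key is the total length of its two strings. An A-item and a B-item *match* if they share a key. The *splice problem* asks for the largest value of such a shared key, or $-\infty$ if there is none.

The *size* $N\le n^{O(1)}$ is the number of items. The *width* $v$ bounds the lengths of their fragments. A *group* is the set of items with one label.

**Proposition 3.** *The splice problem can be solved within the following bounds, where (b)–(d) assume $v\le w^{O(1)}$.*

* **(a)** $Nw^{O(1)}$ *time.*
* **(b)** $\tilde O(N(1+\gamma^2/w))$ *time, if in each group one of the two types has at most $2^\gamma$ items, where $1\le\gamma=O(w)$.*
* **(c)** $\tilde O(Nvw^{1/4})$ *time.*
* **(d)** $\tilde O(Nw^{3/4}(1+v\rho/w)^3)$ *expected time (Las Vegas), if $\rho\le w^{1/3}$.*

An optimal pair of items can be recovered within the same bounds. Halve the items of each type, solve the four subinstances, and recurse into an optimal one.

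Section 4 derives the theorems from Proposition 3. Sections 5–8 prove the proposition.

## 4. From LCCF to the splice problem

Compute the length $L$ of a longest common factor in $O(n)$ time. It remains to handle the case where the optimum $\ell$ exceeds $L$.

Fix an optimal pair $(U,V)$, with $UV$ in one string and $VU$ in the other, such that $|V|$ is minimum. Then
$$1\le|V|\le|U|\le L<|U|+|V|=\ell .$$
We run the algorithm for both orders of the inputs, so assume that $UV$ occurs in $S$. Fix occurrences of $UV$ in $S$ and of $VU$ in $T$.

### 4.1 A periodic configuration

Let $(Z_1,Z_2)$ be one of $(S,T)$, $(T,S)$, $(S^R,T^R)$, $(T^R,S^R)$. Suppose that $XY=Z_1[i,i+\ell)$, that $YX$ occurs in $Z_2$, and that $X$ has shortest period $p\le|X|/2$. Let $[b,e)$ be the run of period $p$ in $Z_1$ containing this occurrence of $X$. Put
$$\alpha=i-b,\qquad \eta=\mathrm{lcp}(Z_1[i+\ell,|Z_1|),X).$$
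Call $(X,Y)$ *pinned* if:

1. $|Y|\ge3p$ and $\mathrm{suf}_{3p}(Y)X$ has period $p$;
2. $\alpha+\eta<p$;
3. $\ell>L$, and $XY$ is not a power of a string of length $p$.

**Lemma 4.** *In $O(n)$ time one can find a common circular factor at least as long as $XY$ for every pinned pair $(X,Y)$.*

*Proof.* **Candidates.** Enumerate the pairs of runs $[b,e)$, $[b',e')$ of $Z_1$ that have a common root $R$, of length $p$, and satisfy
$$b<b',\qquad e'-b'\ge3p,\qquad b+L<e'<e+L+p.$$
The ends of runs with root $R$ are more than $p$ apart. So each $[b,e)$ has $O((e-b)/p)$ partners. By (T2) there are $O(n)$ pairs, and sorting finds them in $O(n)$ time.

Let $c_0$ be the position of the first occurrence of $R$ in $[b,e)$. Let $c$ be that of the second occurrence in $[b',e')$. Then $e<b'+p\le c<b'+2p$. Let $\ell'$ be the unique integer with
$$e'-b-p<\ell'\le e'-b,\qquad \ell'\equiv c-c_0\pmod p .$$
We have $c<b+\ell'$. By the congruence, for every $m\in[c-e,c-b]$, the string
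$$F_m=Z_1[c-m,c)\cdot\mathrm{pre}_{\ell'-m}(R^\infty)$$
is a rotation of $Z_1[b,b+\ell')$.

Mark the first three root occurrences in every run of $Z_2$. For a marked position $q$, let $e(q)$ be the end of its run. Accept the candidate if there are $m\in[c-e,c-b]$ and a marked $q$ with root $R$ such that
$$Z_2[q-m,q)=Z_1[c-m,c),\qquad m+e(q)-q\ge\ell'.$$
In that case $F_m$ occurs in $Z_2$. We return the longest accepted candidate.

**Running time.** For each root, use (T1) to build the compacted trie of the reverses of all its strings $Z_2[0,q)$, $Z_1[e,c)$ and $Z_1[b,c)$. Give a node of string depth $m$ the weight $m+\max(e(q)-q)$, where $q$ ranges over the marked positions in its subtree. An implicit node is dominated by the next explicit node below it. Each acceptance test is therefore one path-maximum query, and (T4) applies.

**Completeness.** Let $(X,Y)$ be pinned. The last $3p$ letters of $XY$ lie in a run $[b',e')$ with the same root $R$ as $[b,e)$, and $e'=i+\ell+\eta$.

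These two runs are distinct. Otherwise $XY$ would have period $p$, and $\mathrm{suf}_p(Y)=\mathrm{pre}_p(X)$ would force $p\mid\ell$. Hence $b<b'$. Since $\ell>L\ge|Y|$, the pair of runs is enumerated. Moreover, $e'-b=\ell+\alpha+\eta$, and condition 1 gives $\ell\equiv c-c_0\pmod p$. So $\ell'=\ell$.

For $m=c-i-|X|$ we have $F_m=YX$. Take the leftmost occurrence of $YX$ in $Z_2$, and let $q$ be the position at offset $m$ in it. This is an occurrence of $R$ in a run that reaches the end of $YX$.

If $m>c-b'$, that run starts exactly $c-b'<2p$ positions before $q$. Otherwise $m<2p$ and all of $YX$ lies in the run. Being leftmost, $YX$ then starts fewer than $p$ positions after the run does. In both cases $q$ is marked, so the candidate is accepted. ∎

### 4.2 Anchors

Let $v_0$ be a power of two with $v_0=\Theta(\log^{C_0}w)$, where $C_0$ is a sufficiently large constant. The *scales* are the powers of two $v\in[v_0,n]$. At scale $v_0$, every position is an *anchor*.

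For $v>v_0$, put $\tau=v/32$. Call a position $i$ *periodic* if the fragment $[i,i+2\tau)$ has a period at most $\tau/3$. There are two kinds of anchors.

**First kind.** Start with the nonperiodic positions of a $\tau$-synchronizing set. Colour each position $i$ by the name of $[i,i+2\tau)$. Positions at distance at most $\tau/3$ get different colours.

Perform rounds $r=0,1,\dots$ as long as $2^r\le\tau/(C_1\log^*n)$, for a large constant $C_1$. Before round $r$, the surviving positions are more than $2^{r-1}$ apart. Joining those at distance at most $2^r$ therefore gives disjoint paths. Keep only a maximal independent set of these paths, computed by the Cole–Vishkin algorithm [6]. Its decision at a vertex depends only on the colours within $O(\log^*n)$ edges.

The final survivors are anchors. They are $\Omega(\tau/\log^*n)$ apart, and every initial position has a survivor within distance $\tau$. Whether $i$ survives depends only on the fragment $[i-\tau,i+3\tau)$.

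**Second kind.** Consider each run with period at most $\tau/3$ and length at least $2\tau$. Its *reference points* are its two endpoints and its first four and last four root occurrences. Every position of the run that is congruent modulo $\tau$ to a reference point is an anchor.

An interval of length $\tau$ meets $O(1)$ such runs, so it contains $O(\log^*n)$ anchors in total. Listing the relevant runs for all scales takes $O(n)$ time by (T2). The remaining work is $O((n/v)\log v\log^*n)$ per scale, which sums to $O(n)$.

Now let $v$ be the least scale with $|V|\le v$. Call $X\in\{U,V\}$ *anchored* if, for some offset $o\le\min(v,|X|)$, both fixed occurrences of $X$ have an anchor at offset $o$.

**Lemma 5.** *Either $U$ and $V$ are both anchored, or Lemma 4 finds an optimal solution for one of the four choices of $(Z_1,Z_2)$.*

*Proof.* The case $v=v_0$ is trivial. Otherwise $|U|,|V|>16\tau$. Let $\{X,Y\}=\{U,V\}$.

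Suppose that no offset in $[2\tau,3\tau)$ of $X$ is periodic. Then one of these offsets is synchronizing. So one occurrence of $X$ has an anchor of the first kind at an offset in $[\tau,4\tau)$. The context determining this anchor lies inside $X$, so $X$ is anchored.

Next suppose that an offset $o\in[2\tau,3\tau)$ is periodic, with shortest period $p$, but that $X$ does not have period $p$. The corresponding run has an endpoint inside $X$, at the same offset in both occurrences. This gives a common anchor of the second kind in $[o,o+\tau)$.

In the remaining case, $X$ has shortest period $p\le\tau/3$. Let $Z_1$ contain $XY$ and $Z_2$ contain $YX$. Define $\alpha,\eta$ as in Section 4.1. Define $\alpha',\eta'$ in the same way for the occurrence of $X^RY^R$ in $Z_2^R$.

Let $X'=\mathrm{pre}_p(X)X=X\,\mathrm{suf}_p(X)$. If $\alpha+\eta\ge p$, then extending the occurrence of $XY$ by $\min(\eta,p)$ letters on the right and $p-\min(\eta,p)$ letters on the left gives a rotation of $X'Y$. Likewise, $\alpha'+\eta'\ge p$ gives a rotation of $X'Y$ in $Z_2$. By optimality, one of the two sums is less than $p$.

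Suppose that $\alpha+\eta<p$. Consider how far the run containing $X$ in $Z_2$ extends to the left of $X$.

* If it extends by fewer than $3p$ letters, the first root occurrence in $X$ is among the first four in both runs. So $X$ is anchored.
* Otherwise $(X,Y)$ is pinned. Conditions 1 and 2 are immediate. If condition 3 failed, $VU$ would arise from $UV$ by moving only $|V|\bmod p$ letters to the front, contradicting the minimality of $|V|$.

The case $\alpha'+\eta'<p$ is the mirror image. Either $(X^R,Y^R)$ is pinned in $(Z_2^R,Z_1^R)$, or the last root occurrence in $X$ is among the last four in both runs. In the latter case, the offset in $[0,\tau)$ congruent to it is a common anchor. ∎

### 4.3 The instances

For each scale $v$, put $L'=\max(0,L-2v)$ and build a splice instance $I_v$. Labels are names of fragments. The fragments $P,Q$ are clipped at the ends of the strings.

* For anchors $q,q'$ in $S$ with $0\le q'-q-L'\le3v$, create the A-item
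$$\kappa=S[q,q+L'),\quad W=S[q+L',q'),\quad P=S[q',q'+3v),\quad Q=S[q-3v,q).$$
* For anchors $r',r$ in $T$ with $0\le r-r'\le3v$ and $r+L'\le|T|$, create the B-item
$$\kappa=T[r,r+L'),\quad W=T[r',r),\quad P=T[r+L',r+L'+3v),\quad Q=T[r'-3v,r').$$

The width is $3v$. The size and construction time are $O(n(\log^*n)^2/v)$ for $v>v_0$, and $O(nv_0)$ for $v=v_0$. Both bounds are $\tilde O(n/v)$.

If items $a,b$ match, write $W_a=xy$ and $W_b=zt$ according to the two splices. Then $S$ contains $t\kappa x\cdot yz$ and $T$ contains $yz\cdot t\kappa x$. This is a common circular factor whose length is $L'$ plus the value of the shared key.

Conversely, suppose that $U$ and $V$ are anchored. Since $L-v<|U|\le L$, we can write $U=t\kappa x$ and $V=yz$, where $|\kappa|=L'$, $|t|\le v$, $|x|\le2v$, and both $\kappa$ and $z$ start at anchors. The resulting items match and give length $\ell$.

It therefore suffices to apply Lemma 4 and solve all the instances $I_v$.

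### 4.4 Proofs of the theorems

For a large constant $C$, Proposition 3(a) solves all scales $v>w^C$ in $O(n)$ total time. Only $O(\log w)$ scales remain.

After duplicate items are removed, every group has $2^{O(\min(v\rho,w))}$ items. Thus part (b) solves $I_v$ in time
$$\tilde O\!\left(\frac nv\Big(1+\frac{\min(v\rho,w)^2}{w}\Big)\right).\tag{3}$$

*Proof of Theorem 2.* Bound (3) is $\tilde O(n\rho)$, and part (c) gives $\tilde O(nw^{1/4})$. ∎

*Proof of Theorem 1.* If $\rho>w^{1/3}$, Theorem 2 suffices, since $1/3-1/13>1/4$. So assume $\rho\le w^{1/3}$.

For $v>v_0$, use part (d) if $w^{11/12}\le v\rho\le w^{13/12}$. Its cost is
$$\tilde O\!\left(n\rho\cdot\frac{w^{3/4}(1+v\rho/w)^3}{v\rho}\right)=\tilde O(n\rho\,w^{-1/12}).$$
For the other scales $v>v_0$, bound (3) is $\tilde O(n/v+n\rho\,w^{-1/12})$. The hidden exponent does not depend on $C_0$. So, for large $C_0$, the total is $O(n+n\rho\,w^{-1/13})$.

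We do not build $I_{v_0}$ explicitly. The items with a given $q$, or a given $r$, are determined by $\kappa$ and the $6v_0$ letters on each side of that occurrence of $\kappa$. Store these letters as one $\tilde O(\rho)$-bit record, and sort the records into cells by $\kappa$. This takes $O(n)$ time. One scan writes the $\tilde O(1)$ keys of each record, omitting the label. A sort and another scan find the best shared key. By (2), this takes $\tilde O(n\rho^2/w)=o(n)$ time. ∎

## 5. Small groups: parts (a) and (b)

Give each item four *coordinates*:
$$a:\ (W_a,\ W_a^R,\ P_a,\ Q_a^R),\qquad b:\ (P_b,\ Q_b^R,\ W_b,\ W_b^R).$$
Put $d_a=|W_a|$ and $d_b=|W_b|$. Let $l_c$ be the lcp of the $c$-th coordinates of $a$ and $b$. Items of the same group match exactly when
$$l_1+l_2\ge d_a\qquad\text{and}\qquad l_3+l_4\ge d_b.\tag{4}$$

### 5.1 Codes

A list of strings is in *trie order* if the strings with any given prefix are consecutive. Consider such a list, indexed from $0$ by $(\Gamma-1)$-bit numbers.

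For $0\le\lambda<\Gamma$, a *$\lambda$-sample* is a string whose index is divisible by $2^{\Gamma-1-\lambda}$. The *level* of a prefix $u$ of a listed string is the least $\lambda$ such that $u$ is a prefix of a $\lambda$-sample. Extending a prefix cannot decrease its level.

For a listed string, let $e_\lambda$ be the length of its longest prefix of level at most $\lambda$, and put $e_{-1}=-1$. Let $x_\lambda$ be the $\lambda$-th most significant bit of its index, with $x_0=0$. Its *code* is the word
$$(e_0,x_0)(e_1,x_1)\cdots(e_{\Gamma-1},x_{\Gamma-1}).$$

**Lemma 6.**

1. *A prefix of level at least $\lambda$ determines the first $\lambda$ symbols of the code.*
2. *A prefix of level $\lambda$ is determined by its length, $\lambda$, and $x_0,\dots,x_{\lambda-1}$.*
3. *The lcp of two listed strings is $\min(e_\mu,e'_\mu)$, where $\mu$ is the first position at which their codes differ, or the last position if there is none.*

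*Proof.* Parts 1 and 2 are trivial for $\lambda=0$. Let $u$ have level at least $\lambda\ge1$. The indices of the strings with prefix $u$ form an interval containing no $(\lambda-1)$-sample. So they share their first $\lambda-1$ bits. Also, all prefixes of these strings of level below $\lambda$ are prefixes of $u$. This proves part 1. If the level is exactly $\lambda$, the interval contains the index consisting of those bits followed by $10\cdots0$. This proves part 2.

For part 3, let the longest common prefix $u$ have level $\lambda$. By part 1, $\mu\ge\lambda$, so $m=\min(e_\mu,e'_\mu)\ge|u|$. Conversely, the two prefixes of length $m$ have the same level, which is at most $\mu$. They are equal by part 2. ∎

The number $e_\lambda$ is the larger of the lcp values with the nearest $\lambda$-sample on each side. Given the string lengths and the lcp values of neighbours, two scans in opposite directions compute all codes. Each scan maintains, for every $\lambda$, the lcp with the most recent $\lambda$-sample, using $O(\Gamma\log v)$ bits.

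A *coding* is any assignment of equal-length words, with nondecreasing $e$-values, that satisfies Lemma 6(3). Two facts follow from that formula.

* If several codes agree before position $\Lambda$, their *windows* $[\Lambda,\Lambda+g)$ form a coding of the strings truncated to length $e_{\Lambda+g-1}$.
* Sorting a coding lexicographically gives a trie order. Indeed, suppose that two codes first differ at $\mu$. Every code between them agrees with both before $\mu$, and its $e_\mu$ is at least their lcp.

**Lemma 7.** *Suppose that all four coordinates have codings of length at most $\Gamma$. From its codes and $d$, each item can generate $(\Gamma\log v)^{O(1)}$ tags in $(\Gamma\log v)^{O(1)}$ time, so that (4) holds exactly when $a$ and $b$ share a tag.*

*Proof.* A tag specifies a position $\lambda_c$ in each coordinate, together with the code prefix before it. If two items have the same prefix, the minimum of their $e_{\lambda_c}$-values is at most $l_c$. Equality holds for some such position.

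Let $p_1,p_2$ be the selected values of $a$ in coordinates 1 and 2, and let $q_1,q_2$ be those of $b$. The condition $\min(p_1,q_1)+\min(p_2,q_2)\ge d_a$ is equivalent to
$$d_a\le p_1+p_2,\qquad d_a-p_2\le q_1,\qquad d_a-p_1\le q_2,\qquad d_a\le q_1+q_2 .$$
The first inequality concerns $a$ alone. Each of the others has the form $x\le y$, where $a$ knows $x$ and $b$ knows $y$. We may replace a negative $x$ by $0$. In fixed-length binary, $x\le y$ holds exactly when, for some bit string $\pi$, $\pi0$ is a prefix of $x$ and $\pi1$ is a prefix of $y+1$. Include a choice of $\pi$ for each inequality in the tag.

Treat coordinates 3 and 4 symmetrically. ∎

For **part (a)**, take $\Gamma=O(w)$ and sort all tags within each group.

### 5.2 The main recursion for part (b)

In each group, cut the more numerous type into chunks of $2^\gamma$ items, and copy the other type to every chunk. This at most doubles the size and leaves groups of at most $2^{\gamma+1}$ items.

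In each group and coordinate, sort the distinct strings and compute their codes. Use a common code length $\Gamma=O(\gamma)$ that is a power of two. This takes $\tilde O(N(1+\gamma^2/w))$ time.

Let $g\le\Gamma$ be a power of two. A *$g$-cell* specifies a group, positions $\Lambda_1,\dots,\Lambda_4\in[0,\Gamma)$ divisible by $g$, and a code prefix of length $\Lambda_c$ in each coordinate $c$. An item with these prefixes has a *record* in the cell. The record holds its type, its $d$, the four windows $[\Lambda_c,\Lambda_c+g)$, and the four numbers $e_{\Lambda_c-1}$. It has $\tilde O(g)$ bits. The specification of the cell is not stored.

An A-record is *admissible* if $W_a=u_1u_2^R$ for prefixes $u_1,u_2$ whose levels lie in windows 1 and 2. This can be checked from the record. Its *head* consists of $d$ and these two windows. For B-records, use windows 3 and 4 instead. We always discard inadmissible records. By Lemma 6(2), records of one type in one cell have equal heads exactly when their items have equal strings $W$.

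Two records *match* if (4) holds for the truncated strings coded by their windows. Matching records come from matching items.

Conversely, for matching items fix common prefixes $u_1,\dots,u_4$ of their coordinates with $|u_1|+|u_2|=d_a$ and $|u_3|+|u_4|=d_b$. By Lemma 6(1), for each $g$ the items have admissible matching records in a cell whose windows contain the levels of the $u_c$.

Start with $g=\Gamma$. While $g>1$, process every cell as follows.

1. Remove duplicate records. Call a record *solitary* if no other record of its type in the cell has the same head.
2. Create two *tasks*: the solitary A-records with all B-records, and the solitary B-records with all A-records.
3. Pass the nonsolitary records to the $(g/2)$-cells obtained by choosing one half of each window.

In step 3, each record produces at most 16 records. We form the new cells by sorting on the choices and on the skipped half-windows. All three steps use $O(1)$ scans and sorts. At $g=1$, we finish with Lemma 7. Every matching pair thus reaches a task or is found at $g=1$.

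**Claim.** *The $g$-cells contain $O(N(\Gamma/g)^2)$ nonsolitary records in total.*

*Proof.* Consider A-records; B-records are symmetric. As the split point of $W_a$ moves right, the level of $u_1$ does not decrease and that of $u_2$ does not increase. So each item is admissible for at most $2\Gamma/g$ pairs $(\Lambda_1,\Lambda_2)$.

Fix such a pair, and let $m$ be the number of items admissible for it. Also fix the difference $\Lambda_3-\Lambda_4$. For these items, the tuples
$$(\text{group},\ W_a,\ \text{first }\Lambda_3\text{ symbols of code 3},\ \text{first }\Lambda_4\text{ symbols of code 4})$$
form a forest, in which a child extends both prefixes by $g$ symbols. The forest has at most $m$ leaves, so at most $2m$ of its nodes have a sibling.

A cell and a head determine a node, and distinct records with that head determine distinct children. So there are at most $2m$ nonsolitary records for these choices. Sum over all pairs $(\Lambda_1,\Lambda_2)$ and the $O(\Gamma/g)$ differences. ∎

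Consequently, the $g$-cells and their tasks contain $O(N(\Gamma/g)^2)$ records altogether.

### 5.3 Solving the tasks

Consider a task with solitary A-records; the other kind is symmetric. Its A-records have distinct strings $W_a$.

We repeatedly halve windows 1 and 2 only, so each record produces at most four records. When these windows have length $g$, Lemma 6(2) leaves at most $2^g(v+1)$ choices for each of $u_1$ and $u_2$. Hence a cell contains at most
$$D_g=4^g(v+1)^2$$
A-records.

After each halving, we shorten the other two codes as follows.

1. Remove duplicate B-records, and cut the remaining ones into chunks of $wD_g$ records. Make each chunk a separate cell with its own copy of the A-records. This increases the number of records by a factor of at most $1+1/w$.
2. Each cell now has $2^{O(g+\log w)}$ records. Sort it by the coding of coordinate 3, and compute the lcp values of neighbours. Then compute new codes of length $O(g+\log w)$ for the same truncated strings. Do likewise for coordinate 4.

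These steps preserve all lcp values and use $O(1)$ scans and sorts on $\tilde O(g)$-bit records. A matching pair stays together in a cell whose first two windows contain the levels of its $u_1,u_2$. At $g=1$, all codes have length $O(\log w)$, and Lemma 7 gives $\tilde O(1)$ tags per record.

Each of the $O(\log w)$ halvings multiplies the number of records by at most $4(1+1/w)$. So all tasks together have $\tilde O(N(\Gamma/g)^2)$ records at window length $g$. Process all cells with the same $g$ together. By (2), the main recursion and the tasks cost
$$\sum_g\tilde O\big(N(\Gamma/g)^2\cdot g^2/w\big)=\tilde O(N\gamma^2/w).$$
This proves part (b). ∎

## 6. Rigid instances

An instance is *rigid* if the items of one type have pairwise distinct pairs $(\kappa,W)$.

**Lemma 8.** *A rigid instance of width $v\le w^{O(1)}$ can be solved in $\tilde O(N\sqrt w)$ time.*

*Proof.* Assume that the A-items are the distinct ones. Define levels in coordinates 1 and 2 using the sorted strings of the whole instance. Choose powers of two $\Gamma=\Theta(w)$ and $g=\Theta(\sqrt w)$. Put $k=\Gamma/g$ and $K=k^4(v+1)^3w$.

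Let $X\langle\lambda\rangle$ be the shortest prefix of $X$ of level at least $\lambda$. If there is none, let it be $X$ followed by an end marker. It is computable in $O(1)$ time. It determines all prefixes of $X$ of level below $\lambda$, and it determines $X\langle\lambda'\rangle$ for $\lambda'\le\lambda$.

If an item has first coordinates $X_1,X_2$, its *class* at a point $(\lambda,\mu)$ is $(\kappa,X_1\langle\lambda\rangle,X_2\langle\mu\rangle)$. A B-item is *frequent* at a point if more than $K$ B-items have its class there. It remains frequent when $\lambda$ or $\mu$ decreases.

Consider the quadtree on $[0,\Gamma)^2$ with leaves of side $g$. The square $[\lambda,\lambda+h)\times[\mu,\mu+h)$ has lower corner $(\lambda,\mu)$ and upper corner $(\lambda+h,\mu+h)$. Send every B-item down from the root. It *stops* at a square for the first applicable reason below:

1. it is not frequent at the lower corner;
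2. it is frequent at the upper corner;
3. the square is a leaf.

Otherwise it continues to all four children. By monotonicity, among squares of a given side it continues from at most one per diagonal. So it reaches $O(k)$ squares in total.

An A-item *visits* each square containing the pair of levels of $u_1,u_2$ for some split $W_a=u_1u_2^R$. These points form a monotone sequence. So there are $O(k)$ visited squares, and they can be listed in $O(k)$ time from the values $e_{jg-1}$.

**New groups.** At each square we form groups as follows.

* For each of reasons 1 and 3, group the stopped B-items by their class at the lower corner. Add the visiting A-items of that class.
* For reason 2, group them by their class at the upper corner. This class determines their prefixes $u_1,u_2$ of levels below that corner. Add the A-items with the same label and $W_a=u_1u_2^R$ for such prefixes. By rigidity there are at most $(v+1)^2$ of them, and binary searches find them in $O(v^3w)$ time.

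There are at most $N/K$ frequent classes at each point. So there are $O(k^2N/K)$ groups for reason 2, and their searches take $O(N)$ time. The new groups have total size $O(kN)$.

Every matching pair shares a new group. To see this, fix a split $W_a=u_1u_2^R$ witnessing the match. The B-item stops at a square containing the levels of $u_1,u_2$. The A-item visits this square and has the same class at its lower corner. It is added to the B-item's group under either rule.

A group for reason 1 has at most $K$ B-items. A group for reason 2 has at most $(v+1)^2$ A-items. A group for reason 3 has at most $4^g(v+1)^2$ A-items, by Lemma 6 and rigidity. Part (b), with $\gamma=O(\sqrt w)$, solves all groups in $\tilde O(kN)$ time.

**Frequency tests.** Whenever a group for reason 2 is formed, send one of its members to all descendant squares as a *representative*. This creates $O(k^4N/K)=O(N)$ extra copies.

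We claim that a B-item $b$ reaching a square is frequent at one of its corners exactly when its class there contains a representative or more than $K$ items that reached the square. Representatives are frequent by monotonicity. Conversely, suppose that $b'$ has the class of $b$ but stopped at a proper ancestor. The two items have the same class at that ancestor's lower corner, and $b$ continued. So $b'$ stopped for reason 2, and its representative is in the class of $b$.

All tests at one depth can therefore be done by sorting. The total time is $\tilde O(kN)=\tilde O(N\sqrt w)$. ∎

## 7. Removing the rigid part, and part (c)

Let $\hat v$ be the least power of two greater than $v$, and consider the quadtree on $[0,\hat v)^2$. Take an item and a square of side $h$ with lower corner $(i,j)$, where $i\le|P|$ and $j\le|Q|$. Their *block* is
$$(\text{square},\ \kappa,\ W,\ \mathrm{pre}_{i+h}(P),\ \mathrm{suf}_{j+h}(Q)).$$
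Its *stem* is the same tuple with $\mathrm{pre}_i(P)$ and $\mathrm{suf}_j(Q)$ as the last two entries.

The *keys of the block* are the item's keys given by $\mathrm{pre}_{i'}(P)\,\mathrm{suf}_{j'}(Q)$, where $(i',j')$ lies in the square, $i'\le|P|$ and $j'\le|Q|$. They are covered by the keys of its at most four child blocks.

**Lemma 9.** *Let $s\le\hat v$ be a power of two. In $O(N\hat v/s)$ time one can construct two rigid instances and a set of residual blocks of side $s$, each of size $O(N\hat v/s)$. The optimum is the maximum of the two rigid optima and the largest value of a key shared by a residual A-block and a residual B-block.*

*Proof.* Process the A-items from the root square down to side $s$. At each depth, remove duplicate blocks and set aside every block whose stem is unique among the current blocks. Replace the other blocks by their children or, at side $s$, declare them residual.

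Fix a side $h$ and a diagonal $i-j$. The tuples $(\kappa,W,\mathrm{pre}_i(P),\mathrm{suf}_j(Q))$, taken in steps of $h$ along the diagonal, form a forest with at most $N$ leaves. A stem is a node, and its blocks are distinct children of that node. So at most $2N$ blocks on the diagonal have a nonunique stem. There are $O(\hat v/h)$ diagonals. Summing over $h\ge s$ gives $O(N\hat v/s)$ blocks in total.

Turn each block that was set aside into an A-item, keeping its three strings, with label
$$(\text{square},\kappa,\mathrm{pre}_i(P),\mathrm{suf}_j(Q)).$$
For each B-item $b$, consider the $O(\hat v/s)$ squares of side at least $s$ that contain a point with $i'+j'=|W_b|$. For each, create a copy of $b$ with label
$$(\text{square},\kappa_b,\mathrm{pre}_i(W_b),\mathrm{suf}_j(W_b)).$$

This instance is rigid. Each of its matches is an original match. Every shared key belonging to a block that was set aside gives a match in it.

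Repeat the construction with A and B exchanged. A shared key missed by both rigid instances belongs to residual blocks of both types. ∎

*Proof of part (c).* If $v\le w^{1/4}$, list all keys. Otherwise apply Lemma 9 with $s=\Theta(w^{1/4})$, solve the rigid instances by Lemma 8, and list the keys of the residual blocks. In both cases the time and the number of listed keys are $\tilde O(Nvw^{1/4})$.

To sort these keys we need names for their spliced strings $Z$. Only those $Z$ equal to the string $W$ of some item matter.

List the dyadic pieces $W[j2^t,(j+1)2^t)$ of all strings $W$, clipped at the end of $W$. Store each piece's name with the names of its two halves. This takes $\tilde O(Nv)$ time. At each height $t$, at most one dyadic piece of $Z$ crosses the splice point, and all others are fragments. Name the crossing pieces from the bottom up by looking up their halves in the list. Discard $Z$ if a lookup fails. This requires $O(\log v)$ rounds of sorting, and a final sort finds the shared keys. ∎

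## 8. Hashing the residual blocks: part (d)

Assume $\rho\le w^{1/3}$. Call an instance *narrow* if $(v+1)\rho\le w/100$.

**Lemma 10.** *A narrow instance can be solved by a Las Vegas algorithm in $\tilde O(Nw^{3/4})$ expected time.*

*Proof.* Let $s$ be the largest power of two not exceeding $\min(\hat v,w^{3/4}/\rho)$. Then $\hat v/s=O(w^{1/4})$. Apply Lemmas 9 and 8, at cost $\tilde O(Nw^{3/4})$. There remain $M=O(Nw^{1/4})$ residual blocks.

For a threshold $\theta$, we give a test with two guarantees.

* It answers *yes* only if the instance has a shared key of value at least $\theta$.
* It answers *no* only if the residual blocks share no such key.

Binary search with this test returns a value between the residual optimum and the true optimum. By Lemma 9, this suffices.

**Lists.** Choose a random map $\varphi$ from labels to $\Theta(w)$-bit strings, under which distinct labels agree on the first $r$ bits with probability at most $2^{1-r}$. Multiplication by a random odd number modulo a power of two has this property [8].

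The *address* of a block is its type together with its stem, omitting $\kappa$. By narrowness, there are at most $n^{1/10}$ addresses. For $h=s,s/2,\dots,1$, we build one list per address of side $h$. It has one record for each descendant of a residual block with that address, without removing duplicates. The record's *payload* consists of the at most $h$ letters of $P$, and of $Q$, beyond the stem.

Hash values are stored in Elias–Fano form. Let $f=\Theta(\log w)$ be an even number, fixed below. A list with *parameter* $t$ has $2^t$ buckets, delimited by separator records. The first $t$ bits of $\varphi(\kappa)$ select a record's bucket, and the record stores the next $f$ bits. Records are sorted by these $t+f$ bits. A list of $m$ records normally has $t=\lceil\log_2m\rceil$. List sizes and parameters do not depend on $\varphi$.

One scan lowers $t$ by one. It deletes every second separator, prepends the lost bucket bit to the stored bits, and drops the last stored bit.

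We can split a list by one payload bit in $O(m)$ scan steps. Partition the records stably, copying the separators to both parts. Then lower the parameter of each nonempty part to its normal value. The costs of these lowerings form a geometric series.

The lists for $h=s$ are built by radix sorting in $O(M)$ time. To pass from $h$ to $h/2$, copy each list for each child square and discard the records whose strings are too short. Then split on the $O(h\rho)$ payload bits that become part of the address, and shorten the payloads.

At side $h$ there are at most $M(s/h)^2$ records, each of $O(h\rho+\log w)$ bits. The constant overhead per list and scan is negligible. By (1), the total time is
$$O(M)+\sum_h O\!\left(M\frac{s^2}{h^2}\cdot h\rho\cdot\frac{h\rho+\log w}{w}\right)=\tilde O\!\left(M+\frac{Ms^2\rho^2}{w}\right)=\tilde O(Nw^{3/4}).$$

**Marking.** At $h=1$, a record represents one key, and its address determines both strings of that key. Consider each pair of strings of total length at least $\theta$. It has at most $v+1$ lists of each type. Let $t^*$ be their largest parameter, and put $t_0=\max(0,t^*-f/2)$.

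Mark every record in a list with parameter below $t_0$. Lower the parameters of the other lists to $t_0$, and merge them in $O(\log v)$ rounds of scans. Mark every A-record whose $t_0+f$ hash bits equal those of a B-record. For each shared residual key of value at least $\theta$, some record of that key is now marked.

Call a mark *false* if its key is not shared by residual blocks of both types. There are two sources of false marks.

* A list with parameter below $t_0$ has at most $2^{-f/2}$ times as many records as the largest list for the same pair of strings.
* A record whose key is not shared is marked by a hash collision with probability at most $(v+1)2^{t^*}2^{1-t_0-f}\le2(v+1)2^{-f/2}$.

The expected number of false marks is therefore at most $4(v+1)2^{-f/2}Ms^2$. Choose $f$ so that this is at most $N/(2s^2)$.

Propagate the marks back to the residual blocks by treating the scans in reverse order. Rerunning a scan while reading the mark bits of its outputs gives the mark bits of its inputs. A copied record is marked if any of its copies is. This costs as much as the forward computation.

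**Verification.** Take $\lceil N/s^2\rceil$ marked residual blocks, or all of them if there are fewer. List their distinct keys of value at least $\theta$. There are at most $N+s^2$.

For each listed A-key $(\kappa,W,P'Q')$, create an A-item with strings $W,P',Q'$ and label $(\kappa,P'Q')$. This label has $O(w)$ bits by narrowness. Relabel each original B-item by $(\kappa_b,W_b)$. The resulting instance is rigid, and it has a match exactly when a listed A-key is a key of some B-item. Treat the listed B-keys symmetrically. Lemma 8 solves both instances in $\tilde O(N\sqrt w)$ time.

If there is a match, answer *yes*. If there is none and all marked blocks were examined, answer *no*. Otherwise restart with a fresh $\varphi$.

A restart requires at least $N/s^2$ false marks. By Markov's inequality, it has probability at most $1/2$. The two guarantees hold for every choice of $\varphi$. ∎

*Proof of part (d).* Put $h=\lfloor w/(400\rho)\rfloor$. We create one instance for each tuple $(i_1,i_2,i_3,i_4)$ of multiples of $h$ in $[0,v]$.

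An A-item takes part if
$$0\le d_a-i_1-i_2<2h,\qquad i_3\le|P_a|,\qquad i_4\le|Q_a|.$$
For B-items, exchange the roles of $(i_1,i_2)$ and $(i_3,i_4)$. For each $c$, remove the first $i_c$ letters of coordinate $c$ and append their name to the label. Thus $W$ loses a prefix and a suffix. Keep only the first $h$ remaining letters of $P$ and the last $h$ remaining letters of $Q$.

The new instances have width $2h$, so they are narrow. A match in one of them is an original match whose value is larger by $i_1+i_2+i_3+i_4$. Conversely, every original match appears in one of them: round the lengths of its prefixes $u_1,\dots,u_4$ down to multiples of $h$.

Each item takes part in $O((1+v/h)^3)=O((1+v\rho/w)^3)$ instances. Lemma 10 gives the claimed bound. ∎

This completes the proof of Proposition 3, and hence of Theorems 1 and 2.
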